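\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Generalized Rost motives over extension fields]
{Generalized Rost motives of versal torsors over extension fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a reduction formula for the $J$-invariant of a torsor over the
function field of a twisted $G$-variety. In characteristic zero, we use it
to determine all $J$-invariants of $E_8$ at the prime $2$, and to answer
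Vishik's realization question for quadratic forms of trivial discriminant
and dimension at most $34$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a split semisimple group over a field $k$, and $B$ a Borel
subgroup. We fix a prime $p$ and write $Ch^*(-)=CH^*(-)/p$. For a $G$-torsor
$\bG$ over an extension $F$ of $k$, the mod $p$ motive of $X=\bG/B$ is a sum
of shifts of one motive $R(\bG)$, the generalized Rost motive [Pe-Se-Za].
With a bar denoting extension to an algebraic closure, we have
\[ Ch^*(G)\cong \bZ/p[y_1,...,y_s]/(y_1^{p^{r_1}},...,y_s^{p^{r_s}}),\]
\[ Ch^*(\bar R(\bG))\cong \bZ/p[y_1,...,y_s]/(y_1^{p^{j_1}},...,y_s^{p^{j_s}}),\]
and $J(\bG)=(j_1,...,j_s)$ is called the $J$-invariant.

A versal torsor has $j_i=r_i$ for all $i$. Yagita [Ya] studies the Chow groups
of $R(\bG)$ in this case, and their restrictions to several fields over which
some of the $y_i$ become rational. This leads to two questions. How does
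$J(\bG)$ change under a field extension, and which values can it reach?
The second asks which shapes a generalized Rost motive can have. For
quadratic forms it was posed by Vishik (Question 5.13 in [Vi1]).
Necessary conditions come from Steenrod operations ([Vi1], [Pe-Se-Za]) and
from the Hopf algebra structure of $Ch^*(G)$ ([Pe-Se]); see also [Ge-Zh],
[Ge-La-Pe-Se]. This paper is about sufficiency.

By a $G$-variety we mean a smooth, geometrically integral, quasi-projective
variety $Z$ with a left action of $G$. An orbit map induces
$Ch^*(Z)\to Ch^*(G)$. Let $\cJ(Z)\subset Ch^*(G)$ be the ideal generated by
the image of $Ch^{>0}(Z)$. For a torsor, $\cJ(\bG)$ is the ideal of Petrov
and Semenov [Pe-Se], and it determines $J(\bG)$. We write
${}^{\bG}Z=G\backslash(\bG\times Z)$ for the twist of $Z$ by $\bG$.

\begin{thm}
Let $\bG$ be a $G$-torsor over $F$. Let $Z$ be a $G$-variety over $k$ with
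$Z(k)\ne\emptyset$ and $\cJ(Z_{\bar F})=\cJ(Z)$. Then
\[ \cJ(\bG_K)=\cJ(\bG)+\cJ(Z)\qquad for\ K=F({}^{\bG}Z).\]
\end{thm}

The two conditions on $Z$ hold when $Z$ is cellular, and for every $Z$ when
$k$ is algebraically closed. For example, let $Z=\bP(V)$ for a projective
representation $V$ of $G$. Then ${}^{\bG}Z$ is the Severi--Brauer variety of
a Tits algebra, and $\cJ(Z)$ is generated by one class of degree one.
This case is the subject of Zhykhovich's paper [Zh].

In the next three theorems, $k$ is algebraically closed of characteristic
zero. Let $\cL(G)$ be the set of ideals $\cJ(\bG)$ for all torsors over all
extensions of $k$. When $p=2$, let $\cJ^{[2]}$ be the ideal generated by the
squares of the elements of $\cJ$.

\begin{thm}
For each $G$-torsor $\bG$ over $F\supset k$ and each $\cJ\in\cL(G)$, there is
an extension $K/F$ with $\cJ(\bG_K)=\cJ(\bG)+\cJ$.
The set $\cL(G)$ is closed under sums and, when $p=2$, under
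$\cJ\mapsto\cJ^{[2]}$.
\end{thm}

Thus a field extension can lower the $J$-invariant of any torsor to any
smaller value which occurs at all. Moreover the realization problem reduces
to a few basic examples. We construct these in two cases.

\begin{thm}
Let $(G,p)=(E_8,2)$. Exactly $13$ values of $J(\bG)$ occur, namely
\[ (0,0,0,0),\ (1,0,0,0),\ (1,1,0,0),\ (2,1,0,0),\ (1,1,1,0),\]
\[ (0,0,0,1),\ (1,0,0,1),\ (1,1,0,1),\ (2,1,0,1),\]
\[ (1,1,1,1),\ (2,1,1,1),\ (2,2,1,1),\ (3,2,1,1).\]
Every torsor $\bG$ attains, over some extension of its field, each of these
values which is componentwise at most $J(\bG)$.
\end{thm}

For the other simply connected exceptional pairs $(G,p)$, the values allowed
in [Pe-Se-Za] all come from versal torsors of Levi subgroups. So Theorem 1.3
completes the list for simply connected exceptional groups. For the relation
of small values to the Rost invariant, see [Ga-Pe-Se] and [Se].

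Now let $q$ be a quadratic form of dimension $2\ell+2$ with trivial
discriminant. (Forms of dimension $2\ell+1$ give the same theory.) Vishik's
invariant $J(q)\subset[1,\ell]$ is the set of $i$ for which the $i$-th
generator of the mod $2$ Chow ring of the maximal orthogonal Grassmannian is
rational. This set is {\it admissible}:
\[ i\in J,\quad \binom ih\ odd,\quad i+h\le\ell\quad\Longrightarrow\quad i+h\in J.\]
Vishik asked whether every admissible set occurs. Let $\langle n\rangle$ be
the smallest set of positive integers which contains $n$ and is closed under
this rule, without the bound $\ell$. We call $n$ {\it good} if the binary
expansion of its odd part has at most one zero outside its two leading
digits. Every $n\le16$ is good.

\begin{thm}
Let $q$ be a form of dimension $2\ell+2$ with trivial discriminant over
$F\supset k$. For any good integers $n_1,...,n_h$, there is an extension $K/F$ with
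\[ J(q_K)=J(q)\cup\big((\langle n_1\rangle\cup...\cup\langle n_h\rangle)\cap[1,\ell]\big).\]
In particular, when $\dim q\le 34$, every admissible set containing $J(q)$ is
equal to $J(q_K)$ for some $K$. Hence Vishik's question has a positive answer
in these dimensions.
\end{thm}

{\bf Remark.} We do not answer Vishik's question in all dimensions. By
Theorem 1.2 it is equivalent to the realization of the sets
$\langle n\rangle\cap[1,\ell]$ for odd $n$, and the first case that we leave
open is $n=17$. We also do not compute the torsion in $CH^*(X_K)$ for the
fields $K$ above.

In \S2 we define the ideals $\cJ(Z)$ and recall a descent theorem of Vishik.
Theorems 1.1 and 1.2 are proved in \S3. After some lemmas on binary digits
in \S4, we treat the orthogonal groups in \S5 and $E_8$ in \S6.

\section{The ring $Ch^*(G)$ and the ideals $\cJ(Z)$}

Since $G\to G/B$ is a $B$-torsor and $G/B$ is cellular, $Ch^*(G)$ does not
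depend on the base field, and
\[ Ch^*(G\times Z)\cong Ch^*(G)\otimes Ch^*(Z)\]
for every smooth variety $Z$. In particular $Ch^*(G)$ is a connected graded
Hopf algebra. For a $G$-variety $Z$ with action map $a$, define
$\rho:Ch^*(Z)\to Ch^*(G)$ by
\[ a^*(z)\equiv\rho(z)\otimes1\quad mod\ \ Ch^*(G)\otimes Ch^{>0}(Z).\]
Then $\rho$ is the pull-back along the orbit map $g\mapsto gx$, for every
point $x$ of $Z$ with values in a field. Let $\cR(Z)$ be the image of $\rho$,
so that $\cJ(Z)$ is generated by $\cR^{>0}(Z)$.

\begin{lemma}
(1) A field extension can only enlarge $\cR(Z)$. An equivariant morphism
$Z'\to Z$ gives $\cR(Z)\subset\cR(Z')$.

(2) If $Z\to S$ is a $G$-torsor with generic fiber $\bG$, then
$\cR(\bG)=\cR(Z)$. Hence $\cJ(\bG)\subset\cJ(Z_s)$ for every field-valued
point $s$ of $S$.

(3) If $Z$ is defined over an algebraically closed field $k$, then
$\cR(Z_K)=\cR(Z)$ for all $K/k$.

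(4) $\cJ(Z)$ is a Hopf ideal.
\end{lemma}
\begin{proof}
Part (1) is clear, and (2) holds because $Ch^*(Z)\to Ch^*(\bG)$ is onto.
For (3), a class on $Z_K$ comes from a class $\xi$ on $Z\times S$, with $S$
smooth and connected over $k$. We can compute $\rho(\xi)$ at a $k$-point
$(x,s)$, so it equals $\rho(\xi|_{Z\times s})$.
For (4), we have $\Delta\rho=(1\otimes\rho)a^*$ for the coproduct $\Delta$.
Hence $\Delta(\cR^{>0})\subset\cR^{>0}\otimes1+Ch^*(G)\otimes\cR^{>0}$.
\end{proof}

For a torsor $\bG$, the map $Ch^*(X)\to Ch^*(\bG)$ is onto. So $\cR(\bG)$ is
the image in $Ch^*(G)$ of the rational cycles on $\bar X$. We recall from
[Pe-Se-Za], [Pe-Se] that $Ch^*(G)/\cJ(\bG)\cong Ch^*(\bar R(\bG))$.
The top degree of this ring,
\begin{equation}
 cd_p(\bG)=\sum_i \deg(y_i)(p^{j_i}-1),
\end{equation}
is the canonical $p$-dimension of $X$. It depends only on the class of
splitting fields of $\bG$ ([Ka-Me]). A versal torsor is the generic fiber of
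$Z\to G\backslash Z$ with $Z$ open in a representation, so it has $\cJ=0$.

We will use the following result, where $p=2$ and $S^j$ is the Steenrod
operation raising the codimension by $j$.

\begin{thm} (Vishik, Theorem 3.1 in [Vi2])
Let $X$ be a smooth quasi-projective variety and $Q$ a smooth projective
quadric over a field $F$ of characteristic zero. Put $c=[(\dim Q+1)/2]$.
Suppose that $y\in Ch^n(\bar X)$ is rational over $F(Q)$.

(1) If $n<c$, then $y$ is rational over $F$.

(2) If $n\ge c$, then $S^{n-c}(y)+yz$ is rational over $F$ for some
$z\in Ch^{n-c}(\bar X)$.
\end{thm}

\section{twisted $G$-varieties}

\begin{proof}[Proof of Theorem 1.1]
Let $G$ act diagonally on $\bG\times Z_F$. The torsor
$\bG\times Z_F\to{}^{\bG}Z$ has an equivariant map to $\bG$, so its generic
fiber is $\bG_K$. By Lemma 2.1,
\[ \cJ(\bG_K)=\cJ(\bG\times Z_F)\supset\cJ(\bG)+\cJ(Z).\]

Conversely, let $\xi\in Ch^n(\bG\times Z_F)$ with $n>0$. Identify
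$\bG_{\bar F}$ with $G_{\bar F}$ by choosing a point, and write
\[ \xi_{\bar F}=y\otimes1+\sum_i w_i\otimes z_i,\qquad
 y,w_i\in Ch^*(G),\ \ z_i\in Ch^{>0}(Z_{\bar F}).\]
Take $x\in Z(k)$. The orbit map of $(1,x)$ is $g\mapsto(g,gx)$, so
\[ \rho(\xi)=y+\sum_i w_i\,\rho(z_i).\]
The sum lies in $\cJ(Z_{\bar F})=\cJ(Z)$. The restriction of $\xi$ to
$\bG\times\{x\}$ is a class on $\bG$, defined over $F$, whose image in
$Ch^*(G)$ is $y$. Hence $y\in\cJ(\bG)$.
\end{proof}

Next let $p=2$ and $ch(k)\ne2$. For a $G$-variety $Z$, put
\[ Z^{[2]}=(Z\times Z\times(\bA^1-0))/\sigma,\qquad \sigma(x,x',s)=(x',x,-s).\]
This is a family of quadratic Weil restrictions of $Z$. The first half of
the next proof is the multiplicative transfer of cycles [Ka].

\begin{lemma}
If $Z(k)\ne\emptyset$, then $\cJ(Z^{[2]})=\cJ(Z)^{[2]}$.
\end{lemma}
\begin{proof}
Take $x\in Z(k)$ and compute $\rho$ at the image of $(x,x,1)$.
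For a cycle $z$ on $Z$, the cycle $z\times z\times(\bA^1-0)$ is
$\sigma$-invariant. It descends along the \'etale double covering to a cycle
on $Z^{[2]}$, which $\rho$ sends to $\rho(z)^2$.

Conversely, a class $\xi$ on $Z^{[2]}$ pulls back to a class in
$Ch^*(Z\times Z\times(\bA^1-0))=Ch^*(Z\times Z)$ which is invariant under the
exchange of factors. Pull it back further by the two orbit maps. We get a
symmetric tensor $\eta\in Ch^*(G)\otimes Ch^*(G)$, whose image under
multiplication is $\rho(\xi)$. The pull-back factors through
$Ch^*(G\times Z)=Ch^*(G)\otimes Ch^*(Z)$, so $\eta\in Ch^*(G)\otimes\cR(Z)$.
By symmetry, $\eta\in\cR(Z)\otimes\cR(Z)$. Therefore $\eta$ is a sum of
tensors $w\otimes w$ and $w\otimes w'+w'\otimes w$ with $w,w'\in\cR(Z)$,
and $\rho(\xi)$ is a sum of squares of elements of $\cR(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
Let $\cJ=\cJ(\bG')$. The torsor $\bG'$, and finitely many cycles spanning
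$\cR(\bG')$, are defined over a finitely generated extension of $k$.
So we may assume that $\bG'$ is the generic fiber of a torsor $Z\to S$, with
$S$ a smooth affine $k$-variety. Then $\cJ(Z)=\cJ$ by Lemma 2.1 (2).
Since $k$ is algebraically closed, Theorem 1.1 applies to $Z$ by
Lemma 2.1 (3). This proves the first assertion, and hence closure under sums.
For the last assertion, apply Theorem 1.1 to a versal torsor and $Z^{[2]}$.
\end{proof}

\section{binary digits}

We identify a nonnegative integer with the set of positions of the ones in
its binary expansion. Thus $\binom nh$ is odd exactly when $h\subset n$.
Let $\alpha(n)$ be the number of elements of $n$, and $\alpha_s(n)$ the number
of its elements less than $s$.

\begin{lemma}
Let $n=i+j$ with $i\cap j=\emptyset$. If $0<j<2^t$ and $t\notin n$, then
$i+2^t\in\langle n\rangle$.
\end{lemma}
\begin{proof}
Let $s$ be the least element of $j$, and let $c$ be maximal with
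$[s,c]\subset n$. Then $c<t$. Let $j_1=j\cap[s,c]$ and $h=2^{c+1}-j_1$.
This $h$ is a positive multiple of $2^s$ less than $2^{c+1}$, so $h\subset n$.
Hence $\langle n\rangle$ contains
\[ n+h=i+j',\qquad j'=j-j_1+2^{c+1}.\]
If $c+1=t$, then $j'=2^t$. Otherwise $j<j'<2^t$ and $i\cap j'=\emptyset$, and
we repeat the argument with $j'$.
\end{proof}

\begin{lemma}
If $i\ge n$ and $\alpha_s(i)\le\alpha_s(n)$ for all $s$, then
$i\in\langle n\rangle$.
\end{lemma}
\begin{proof}
Let $i>n$, and let $t$ be the highest position at which they differ. Let
$t_1<...<t_h=t$ and $s_1<...<s_g<t$ be the elements of $i$ and of $n$ which
are at most $t$. The assumption gives $h\le g$ and $s_l\le t_l$ for $l\le h$.
By Lemma 4.1 we may replace $s_h,...,s_g$ by $t$, and then $s_l$ by $t_l$ for
$l=h-1,...,1$ in turn.
\end{proof}

Let $n$ be odd and good, with greatest element $t$. If $n$ has a zero at a
position $z\le t-2$, we call $z$ the {\it low zero} of $n$. It is unique, and $z\ge1$.

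\begin{lemma}
Let $n$ be odd and good, and let $i\ge1$, $i\notin\langle n\rangle$. Then
$i<n$, or $\alpha(i)>\alpha(n)$, or $n$ has a low zero $z$ and
$i\equiv-1\ mod(2^{z+1})$.
\end{lemma}
\begin{proof}
Suppose that none of the three holds. For $s\le t-1$ we have
$\alpha_s(n)=s$, except that $\alpha_s(n)=s-1$ when $s>z$. In both cases
$\alpha_s(i)\le\alpha_s(n)$. Since $i\ge2^t$, we have
$\alpha_t(i)\le\alpha(i)-1\le\alpha_t(n)$. For $s>t$ we have
$\alpha_s(i)\le\alpha(n)=\alpha_s(n)$. So $i\in\langle n\rangle$ by Lemma 4.2.
\end{proof}

\section{The orthogonal group $SO(2\ell+2)$ and $p=2$}

From now on, $k$ is algebraically closed of characteristic zero and $p=2$.
Let $q$ be a form of dimension $2\ell+2$ with trivial discriminant, and $Y(q)$
a component of its variety of maximal isotropic subspaces. We recall the
following facts ([Vi1], and \S\S86--90 in [El-Ka-Me]).

The ring $Ch^*(\bar Y(q))\cong Ch^*(SO(2\ell+2))$ has a basis of monomials
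$e_I=\prod_{i\in I}e_i$, $I\subset[1,\ell]$, with
\[ e_i^2=e_{2i},\qquad S^h(e_i)=\binom ih e_{i+h},\qquad e_i=0\ \ for\ i>\ell.\]
The integral Chern classes of the tautological bundle are $\pm2e_i$.
The rational cycles are spanned by the $e_I$ with $I\subset J(q)$. Hence the
ideal $\cJ$ of the corresponding torsor is $(e_i\,|\,i\in J(q))$. A sum of
such ideals corresponds to the union of the sets, and $\cJ^{[2]}$ corresponds
to $2J(q)\cap[1,\ell]$. The complement
\[ D(q)=[1,\ell]-J(q)\]
depends only on the Witt class of $q$ up to scalars, and
$cd_2(Y(q))=\sum_{i\in D(q)}i$.

We now construct our examples. Let $N=2^r-1$, and let $D\subset[1,N]$ be a
set whose complement in $[1,N]$ is admissible. Let $k_0=k(x)$, and choose
$b_i\in k_0^*$ for $i\in D$ which are independent modulo squares. Put
\[ F=k_0(a_0,...,a_{r-1}),\qquad a^{\chi}=\prod_{s\in\chi}a_s,\qquad
 \beta_\chi=\prod_{i\in D,\ \chi\subset i}b_i,\]
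\[ q_D=\perp_{\chi=0}^{N}\ \langle a^\chi\rangle\langle1,\beta_\chi\rangle.\]
Write $\lla b\rra=\langle1,b\rangle$; note that $-1$ is a square. By Tsen's
theorem $\lla b,b'\rra=0$ for $b,b'\in k_0^*$, and so
$\lla bb'\rra=\lla b\rra+\lla b'\rra$. Hence in the Witt ring
\begin{equation}
 q_D=\sum_{i\in D}\pi_i\lla b_i\rra,\qquad \pi_i=\prod_{s\in i}\lla a_s\rra.
\end{equation}
In particular $q_D$ has trivial discriminant.

This form is a twist by a finite abelian group. Let $A=\mu_2^r$. Identify its
characters with the integers $0\le\chi\le N$, multiplied by adding digits
modulo $2$. Let $\Lambda$ be the group ring over $\bZ/2$ of the character
group, with basis $[\chi]$. We view its elements as subsets of $[0,N]$. Put
\[ \epsilon_i=\prod_{s\in i}(1+[2^s])=\sum_{\chi\subset i}[\chi],\qquad
 U=\bZ/2\{\epsilon_i\,|\,i\in D\}\subset\Lambda.\]
Note that $\epsilon_i\epsilon_j$ is $\epsilon_{i+j}$ if $i\cap j=\emptyset$, and
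is zero otherwise. Let $V=\perp_\chi V_\chi$ with $V_\chi=\langle1,1\rangle$.
Let $A$ act on $V_\chi$ by $\chi$. Let $u\in U$ change the sign of the second
coordinate in each $V_\chi$ with $\chi\in u$. Since $u$ has even cardinality,
$A\times U\subset SO(V)$. The form $q_D$ is the twist of $V$ by the
$A\times U$-torsor given by the square roots of the $a_s$ and $b_i$.

Let $Y=Y(V)$, and let $T=\prod SO(V_\chi)\supset A$. A $T$-fixed point of $Y$
is a sum of isotropic lines, one in each $V_\chi$. Fix one such point $L_0$.
The others are the points $L_u$, for subsets $u$ of even cardinality, where
we take the other line in $V_\chi$ for $\chi\in u$. For $u\in U$ we have
$uL_0=L_u$.

We use equivariant Chow rings [Ed-Gr]. Let
$P=Ch^*(BA)=\bZ/2[v_0,...,v_{r-1}]$, and regard $\chi$ as the linear form
$\sum_{s\in\chi}v_s$. Since $Y$ has a $T$-stable cell decomposition,
$Ch_A^*(Y)$ is a free $P$-module with quotient $Ch^*(Y)$ modulo $P^{>0}$.
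For $f\in Ch_A^*(Y)$, let $f(u)\in P$ be its restriction to $L_u$.

\begin{lemma}
There are lifts $\tilde e_i\in Ch_A^i(Y)$ of $e_i$ with
$\tilde e_i(u)=\sum_{\chi\in u}\chi^i$.
\end{lemma}
\begin{proof}
Let $t_\chi$ be the weights of $T$ on $L_0$. The restrictions of the classes
of the cells to the fixed points form a triangular matrix. Its diagonal
entries are products of weights $\pm t_\chi\pm t_\psi$, $\chi\ne\psi$, which
are nonzero modulo $2$. So $Ch_T^*(Y)$ injects into the Chow ring mod $2$ of
the fixed points.

For odd $i$, let $\nu_i\in CH_T^i(Y)$ be the $i$-th power sum of the Chern
roots of the tautological bundle. The class $\sum_\chi t_\chi^i-\nu_i$
restricts to $2\sum_{\chi\in u}t_\chi^i$ at $L_u$. Hence it is divisible by $2$.
Let $\tilde e_i$ be the image of its half in $Ch_A^i(Y)$. By Newton's formula
and $c_j=\pm2e_j$, this is a lift of $e_i$. Finally put
$\tilde e_{2i}=\tilde e_i^{\,2}$.
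\end{proof}

Let $\|D\|=\sum_{i\in D}i$ and $\Sigma(f)=\sum_{u\in U}f(u)$. The first part
of the next lemma is a divisibility property of the kind familiar from the
localization theorem.

\begin{lemma}
(1) $\Sigma(f)=0$ for each monomial $f$ in the $\tilde e_i$ of degree less
than $\|D\|$.

(2) $\Sigma(\prod_{i\in D}\tilde e_i)\ne0$.
\end{lemma}
\begin{proof}
(1) For a character $\delta\ne0$, let $U_\delta=\{u\in U\,|\,[\delta]u=u\}$,
with basis $u_1,...,u_d$. The function $\tilde e_i(u)$ is additive in $u$, and
is divisible by $\delta$ for $u\in U_\delta$. Hence
$f(u_0+\sum c_lu_l)$, for $c_l\in\bZ/2$, is a polynomial over $P$ in
$\delta c_1,...,\delta c_d$. Summing over all $(c_l)$ kills each monomial
which misses some $c_l$. So $\Sigma(f)$ is divisible by $\delta^d$, and
therefore by $\prod_{\delta\ne0}\delta^{\dim U_\delta}$.

Write $\delta=2^t+\delta'$ with $\delta'<2^t$. The element
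\[ \theta=[2^t]+[\delta']=\epsilon_{2^t}+\sum_{0\ne j\subset\delta'}\epsilon_j\]
is invariant under multiplication by $[\delta]$. Let $i\in D$ with $t\in i$,
and put $i'=i-2^t$. Then
\[ \theta\epsilon_{i'}=\epsilon_i+\sum_j\epsilon_{i'+j},\qquad
 0\ne j\subset\delta',\ \ j\cap i'=\emptyset.\]
By Lemma 4.1 we have $i\in\langle i'+j\rangle$. Since the complement of $D$
is admissible, $i'+j\in D$. So $\theta\epsilon_{i'}\in U_\delta$. These
elements are independent, because $i'+j<i$. There are $2^t$ characters
$\delta$ with greatest element $t$, and so
\[ \sum_{\delta\ne0}\dim U_\delta\ \ge\ \sum_t2^t\,\sharp\{i\in D\,|\,t\in i\}=\|D\|.\]
Thus $\Sigma(f)$ is divisible by a form of degree larger than $\deg f$.

(2) Write $u=\sum_{j\in D}c_j\epsilon_j$. As above, only the monomial
$\prod c_j$ survives the summation. So the sum is
$\det(\tilde e_i(\epsilon_j))_{i,j\in D}$. From
$\chi^i=\prod_{s\in i}\sum_{s'\in\chi}v_{s'}^{2^s}$ we get in the same way
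\[ \tilde e_i(\epsilon_j)=\sum_{\chi\subset j}\chi^i
 =\sum_{\varphi}\prod_{s\in i}v_{\varphi(s)}^{2^s},\]
where $\varphi$ runs over the surjections from $i$ to $j$. A term of the
determinant is thus given by a permutation $\tau$ of $D$ and surjections
$\varphi_i:i\to\tau(i)$. All $\varphi_i$ are bijective, since
$\sum\alpha(i)=\sum\alpha(\tau(i))$. Give $v_s$ the weight $2^s$. The term has weight
\[ \sum_{i\in D}\sum_{s\in i}2^s2^{\varphi_i(s)}\le
 \frac12\sum_{i\in D}\sum_{s\in i}(4^s+4^{\varphi_i(s)})=\sum_{i\in D}\sum_{s\in i}4^s.\]
Equality holds only when every $\varphi_i$ is the identity. So exactly one
term has maximal weight, and the determinant is nonzero.
\end{proof}

\begin{prop} We have $D\subset D(q_D)$.
\end{prop}
\begin{proof}
Suppose that $e_j$ is rational for some $j\in D$. Let $Y'$ be the $k_0$-form
of $Y$ twisted by the Galois extension $k_1=k_0(\sqrt{b_i}\,|\,i\in D)$, whose
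group is $U$. Then $Y(q_D)$ is the generic fiber of
$(Y'\times\bA^r)/A\to\bA^r/A$. Hence the map
\[ Ch_A^*(Y')=Ch_A^*(Y'\times\bA^r)\to Ch^*(Y(q_D))\]
is onto. Lift to $Ch_A^*(Y')$ a class representing $e_j$, and extend scalars
to $k_1$. We obtain a $U$-invariant lift $f$ of $e_j$ in
$Ch_A^j(Y_{k_1})=Ch_A^j(Y)$.

Since $U$ commutes with $A$, we have $f(u)=f(0)$ for all $u\in U$.
Subtracting $f(0)\in P^{j}$, we may assume that $f(u)=0$ for all $u\in U$. Write
\[ f=\tilde e_j+\sum_Ic_I\tilde e_I,\qquad c_I\in P^{>0},\quad \deg\tilde e_I<j.\]
Multiply by $\prod_{i\in D-\{j\}}\tilde e_i$ and apply $\Sigma$. The left side
gives zero. By Lemma 5.2, the first term on the right gives a nonzero element
and all other terms give zero. This is a contradiction.
\end{proof}

\begin{prop}
Let $n\le N$ be odd and good, and $D=[1,N]-\langle n\rangle$. Then $D(q_D)=D$.
\end{prop}
\begin{proof}
Since $J(q_D)$ is admissible, by Proposition 5.3 it is enough to show that
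$e_n$ is rational. Put $m=\alpha(n)$. By (5.1) and Lemma 4.3, we have in the
Witt ring
\[ q_D=q_0+\pi\phi+\psi.\]
Here $q_0$ is the sum of the terms of (5.1) with $i<n$, and $\psi$ is a sum of
Pfister forms of fold at least $m+2$. The term $\pi\phi$ occurs only when $n$
has a low zero $z$; then $\pi=\lla a_0,...,a_z\rra$ and $\phi$ is some form.
Note that $q_0$ is represented by a form
\[ \langle a^\chi\rangle_{\chi<n}\perp\langle a^\chi\beta'_\chi\rangle_{\chi<n},
 \qquad \beta'_\chi\in k_0^*.\]

If $n$ has no low zero, put $F'=F$ and $n'=n$. Otherwise write
$n=2^{z+1}n_1+2^z-1$, and put
\[ F'=F(\pi),\qquad n'=2^zn_1+2^z-1.\]
The form $\langle a^\chi\rangle_{\chi<n}$ is then the sum of a multiple of
$\pi$ and a form of dimension $2^z-1$, and $n+2^z-1=2n'$. So in both cases
$q_D-\psi$ is represented over $F'$ by a form of dimension $2n'$. The binary
expansion of $n'$ has $m$ ones and at most one zero. Hence $n'<2^{m+1}-1$.

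Extend $F'$ successively by the function fields of the Pfister summands of
$\psi$. Over the last field $D(q_D)\subset[1,n'-1]$, so $e_{n'}$ is rational
there. Each of these quadrics has $c\ge2^{m+1}-1>n'$ in the notation of
Theorem 2.2. By part (1) of that theorem, $e_{n'}$ is rational over $F'$.
This finishes the proof if there is no low zero.

Otherwise apply Theorem 2.2 (2) to the quadric of $\pi$, for which $c=2^z-1$.
Put $h=n'-c=2^zn_1$. Then $h\subset n'$, $0<h<n'$ and $n'+h=n$. So
\[ S^h(e_{n'})+e_{n'}w=e_n+e_{n'}w\]
is rational over $F$ for some $w$ of degree $h$. Since $h<n'$, the element
$e_{n'}w$ is a sum of basis monomials containing $e_{n'}$, and these differ
from $e_n$. The rational cycles are spanned by basis monomials, so $e_n$ is
rational.
\end{proof}

\begin{proof}[Proof of Theorem 1.4]
Choose $N=2^r-1$ at least $\ell$ and at least each $n_i$, and let
$G=SO(2N+2)$. For odd good $n\le N$, the ideal $(e_i\,|\,i\in\langle n\rangle)$
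lies in $\cL(G)$ by Proposition 5.4. Since $\langle2n\rangle=2\langle n\rangle$,
the same holds for all good $n\le N$ by the last assertion of Theorem 1.2.
Add hyperbolic planes to $q$ so that it gives a $G$-torsor; this does not
change $D(q)$. Now apply Theorem 1.2 to the sum of the ideals for $n_1,...,n_h$.

When $\ell\le16$, all elements of an admissible set are good, and we take
them as the $n_i$. A versal form has $J(q)=\emptyset$, so every admissible set
occurs.
\end{proof}

\section{The case $G=E_8$ and $p=2$}

Indexing the generators by their codimension, we have
\[ Ch^*(E_8)\cong\bZ/2[y_3,y_5,y_9,y_{15}]/(y_3^8,y_5^4,y_9^2,y_{15}^2),
 \quad S^2y_3=y_5,\ \ S^4y_5=y_9.\]
The elements $y_3,y_5,y_9$ are primitive, and the reduced coproduct of $y_{15}$ is
\begin{equation}
 y_9\otimes y_3^2+y_5\otimes y_5^2+y_3\otimes y_3^4
\end{equation}
([Mi-Tod], [Pe-Se]). The Steenrod operations give the restrictions
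(4.13 in [Pe-Se-Za])
\begin{equation}
 j_1\ge j_2\ge j_3,\qquad j_1\le j_2+1,\qquad j_2\le j_3+1.
\end{equation}
The use of the coproduct in the next lemma follows [Pe-Se].

\begin{lemma}
For each $E_8$-torsor we have
$\cJ(\bG)=(y_3^{2^{j_1}},y_5^{2^{j_2}},y_9^{2^{j_3}},y_{15}^{2^{j_4}})$, and
$J(\bG)$ is one of the $13$ values in Theorem 1.3.
\end{lemma}
\begin{proof}
Let $H=Ch^*(E_8)/\cJ(\bG)$, and let $H'$ be its Hopf subalgebra generated by
$y_3,y_5,y_9$. The kernel of $\bZ/2[y_3,y_5,y_9]\to H'$ is generated by
primitive elements. The homogeneous primitive elements are the $y_d^{2^j}$,
whose degrees are distinct. So this kernel is generated by such powers.
If $H\ne H'$, then $H$ is a free $H'$-module with basis $1,y_{15}$. Then
$j_4=1$, and (6.2) leaves eight values.

If $H=H'$, then $H$ is cocommutative, so the image of (6.1) is symmetric.
Comparing bidegrees, each of its three terms vanishes. Thus $y_5^2=y_3^4=0$
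in $H$, and $y_9=0$ or $y_3^2=0$. It follows that $H$ is zero in degree $15$,
so $y_{15}\in\cJ(\bG)$. Together with (6.2) this leaves five values.
\end{proof}

Hence a sum of ideals corresponds to the componentwise minimum of the
$J$-invariants. The operation $\cJ\mapsto\cJ^{[2]}$ adds $1$ to each entry
which is not yet maximal. In the order of Theorem 1.3, the values of (2.1) are
\[ 0,\ 3,\ 8,\ 14,\ 17,\ 15,\ 18,\ 23,\ 29,\ 32,\ 38,\ 48,\ 60.\]
They are distinct, so $cd_2(\bG)$ determines $J(\bG)$.

A torsor under the derived group of a Levi subgroup has the same splitting
fields as the induced $E_8$-torsor, and hence the same $cd_2$. Versal torsors
under $Spin(14)$ and $E_7$ have $cd_2=14$ and $17$. This gives the values
$(2,1,0,0)$ and $(1,1,1,0)$.

For further examples we use the Tits construction, given by the subgroup
$G_2\times F_4\subset E_8$. Let $\gamma,\phi$ be $3$-fold Pfister forms and
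$\psi$ a $2$-fold Pfister form. Let $\bG(\gamma,\phi,\psi)$ be the torsor
defined by the octonion algebra with norm $\gamma$ and the reduced Albert
algebra with invariants $f_3=\phi$, $f_5=\phi\psi$. These torsors form a
family over the torus of the eight slots, so Lemma 2.1 (2) applies to them.
We need three facts.

(a) If $\gamma$ and $\phi$ are hyperbolic, both algebras are split and the
torsor is trivial.

(b) If $\psi=\lla1,1\rra$, the torsor comes from $G_2\times G_2$. The
inclusion $G_2\times Spin(9)\subset Spin(7)\cdot Spin(9)$ in the subgroup of
type $D_8$ places this group in the Levi subgroup $Spin(14)$. The
corresponding $14$-dimensional form is Witt equivalent to $\gamma-\phi$.

(c) If $\gamma=\phi$, the Rost invariant is trivial. Then $J=(0,0,0,j_4)$, and
$j_4=0$ exactly when Semenov's invariant $u\in H^5(F;\bZ/2)$ vanishes
(\S8 in [Se]). For these torsors $u$ is the symbol of $\phi\psi$ ([Ga-Se]).

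\begin{lemma}
The values $(0,0,0,1)$, $(1,0,0,1)$ and $(2,1,0,1)$ occur.
\end{lemma}
\begin{proof}
For the first, take $\gamma=\phi$ and let the five slots of $\phi,\psi$ be
independent variables over $k$. Then use (c).

For the second, take $\gamma=\lla a,b,c\rra$ and $\phi=\lla a,b,c'\rra$, with
$a,b,c,c'$ and the slots of $\psi$ independent. By (a), the torsor splits over
the function field of the conic $(a,b)$. Apply Theorem 2.2 (2) to $X=\bG/B$
and a lift of $y_3$. Since $Ch^2(E_8)=0$, we get $y_5=S^2y_3\in\cR(\bG)$.
So $j_2=0$, and $j_1\le1$, $j_3=0$ by (6.2). The specialization $c=c'$ gives
$j_4=1$. The specialization $c'=1$, $\psi=\lla1,1\rra$ is nontrivial with
$cd_2=3$ by (b), which gives $j_1=1$.

For the third, let all eight slots be independent. Choose a conic $C$
splitting $\gamma$ and a conic $C'$ splitting $\phi$. The torsor splits over
$F(C)(C')$, so $y_5\in\cR(\bG_{F(C)})$ as above. Apply Theorem 2.2 (2) again.
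Since $Ch^4(E_8)=0$, we get $y_9=S^4y_5\in\cR(\bG)$. So $j_3=0$, and
$j_1\le2$, $j_2\le1$. The specialization $\gamma=\phi$ gives $j_4=1$.

Finally we specialize to the field of \S5 with $r=3$ and $D=\{3,5,6\}$, taking
\[ \psi=\lla1,1\rra,\qquad \phi=\lla a_0,a_1,a_2\rra,\qquad
 \gamma=\lla a_0b_6,a_1b_5,a_2b_3\rra.\]
We have $\lla ab\rra=\lla a\rra+\langle a\rangle\lla b\rra$ and
$\lla b_i,b_j\rra=0$. Hence, by (5.1),
\[ \gamma-\phi=\langle a_0a_1a_2\rangle\,q_D.\]
This class is represented by a form of dimension $14$ in $I^3$, so
$D(q_D)\subset\{3,5,6\}$. Equality holds by Proposition 5.3. By (b), the
specialized torsor has $cd_2=14$, that is, $J=(2,1,0,0)$. Therefore $j_1=2$
and $j_2=1$ for the generic one.
\end{proof}

\begin{proof}[Proof of Theorem 1.3]
The trivial and versal torsors give $(0,0,0,0)$ and $(3,2,1,1)$. We have found
five more values above. The operation $\cJ\mapsto\cJ^{[2]}$ gives
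\[ (0,0,0,0)\mapsto(1,1,1,1)\mapsto(2,2,1,1),\qquad (1,0,0,1)\mapsto(2,1,1,1).\]
The remaining three values are componentwise minima:
\[ (1,0,0,0)=\min((2,1,0,0),(1,0,0,1)),\]
\[ (1,1,0,0)=\min((2,1,0,0),(1,1,1,0)),\]
\[ (1,1,0,1)=\min((2,1,0,1),(1,1,1,1)).\]
So all $13$ values occur by Theorem 1.2, and no other occurs by Lemma 6.1.
The last assertion is the first part of Theorem 1.2.
\end{proof}

\end{document}
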